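\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tB}{\tilde B}
\newcommand{\tth}{\tilde\theta}
\allowdisplaybreaks

\begin{document}
\title{Sharp vanishing diffusion limits for an Oldroyd-B model\\ in domains with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an incompressible Oldroyd-B model with stress diffusion $\ve$ in a half space or a smooth bounded domain of $\mathbb R^d$, $d\ge2$. For the Neumann condition on the stress, Wang and Wen justified the limit $\ve\to0$ in the half plane, for a short time and for $H^{14}$ data subject to high order compatibility conditions. We prove their $L^\infty$ estimates for all $W^{3,p}$ data, $p>d$, with solenoidal no-slip velocity, on every compact subinterval of the lifespan of the limit solution. No other compatibility condition is needed. We identify the leading term of the error and show that the rates are optimal. We also justify the limit for the Dirichlet condition, where the boundary layer has amplitude one and solves a nonlinear system.
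\end{abstract}

\noindent\textbf{Key Words:} Oldroyd-B model; vanishing diffusion limit; boundary layers; optimal rates.

\noindent\textbf{AMS Subject Classification 2020:} 35Q35, 76A10, 76D10, 35B25.

\tableofcontents

\section{Introduction}

The macroscopic closure of the Hookean dumbbell model for a dilute polymer solution leads to the system
\begin{equation}\label{model}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\mathsf p-\mu\Delta u=\dv\mathbb T,\qquad \dv u=0,\\
\partial_t\eta+u\cdot\nabla\eta=\ve\Delta\eta,\\
\partial_t\mathbb T+u\cdot\nabla\mathbb T-\nabla u\,\mathbb T-\mathbb T\,\nabla^\top u=\ve\Delta\mathbb T+\gamma(k\eta\mathbb I-\mathbb T),
\end{cases}
\end{equation}
see \cite{BLS,La}. The unknowns are the velocity $u$, the polymer number density $\eta$, the symmetric extra stress $\mathbb T$, and the pressure $\mathsf p$, which absorbs the isotropic stresses. The constants $\mu,\gamma,k$ are positive. The center-of-mass diffusion $\ve$ is very small in practice \cite{BAB}, so one wants to know how well the model with $\ve=0$ approximates \eqref{model}. We study this question in a domain $\Omega\subset\mathbb R^d$, $d\ge2$, which is either $\mathbb R^d_+$ or a bounded domain with smooth boundary. We write $\Gamma=\partial\Omega$.

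For $\ve=0$ and constant $\eta$, strong solutions in bounded domains were constructed by Guillop\'e and Saut \cite{GS} and by Fern\'andez-Cara, Guill\'en and Ortega \cite{FGO}. For fixed $\ve>0$, large global solutions in the plane were obtained by Constantin and Kliegl \cite{CK} and by La \cite{La}. See \cite{WZZ} for creeping flows in bounded planar domains. The limit $\ve\to0$ was studied by Chupin and Martin \cite{CM} for steady flows, and by Huang, Wang, Wen and Zi \cite{HWWZ} in the whole space.

The closest work is that of Wang and Wen \cite{WW}, who treat $\Omega=\mathbb R^2_+$ with the Neumann condition for $(\eta,\mathbb T)$. They obtain the $L^\infty$ rate $\ve$ for $u$ and the rate $\sqrt\ve$ for $\partial_nu$, $\eta$ and $\mathbb T$. They also describe $\partial_n(\eta,\mathbb T)$ by a boundary layer profile, up to an error $O(\sqrt\ve)$. Their data belong to $H^{14}$ and satisfy the compatibility conditions of the limit problem up to order six, together with two further families of conditions. Their time interval may be shorter than that of the limit solution. They leave three dimensions and the Dirichlet condition to later work, and we are not aware of a published treatment of either. Boundary layers in related partially dissipative systems are studied in \cite{HW,WZ,CWZ}.

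\subsection{Reformulation of the problem}

As in \cite{WW}, put $\tau=\mathbb T-k\eta\mathbb I$. We collect the polymer unknowns in $\theta=(\eta,\tau)$, and for a matrix $G$ we set
\[
\mathcal M(G,\theta)=\big(0,\;G(\tau+k\eta\mathbb I)+(\tau+k\eta\mathbb I)G^\top\big),\qquad
\mathcal N(G,\theta)=\mathcal M(G,\theta)-(0,\gamma\tau).
\]
Thus $\mathcal M$ is bilinear and $\mathcal N$ is linear in $\theta$. After a change of pressure, the problem reads
\begin{equation}\label{main}
\begin{cases}
\partial_tu^\ve+u^\ve\cdot\nabla u^\ve+\nabla\mathsf p^\ve-\mu\Delta u^\ve=\dv\tau^\ve,\qquad\dv u^\ve=0,\\
\partial_t\theta^\ve+u^\ve\cdot\nabla\theta^\ve-\ve\Delta\theta^\ve=\mathcal N(\nabla u^\ve,\theta^\ve),\\
(u^\ve,\theta^\ve)|_{t=0}=(u_0,\theta_0),\qquad u^\ve|_\Gamma=0,
\end{cases}
\end{equation}
with one of the boundary conditions
\[
\text{(N)}\quad\partial_n\theta^\ve=0\ \text{ on }\Gamma,\qquad\qquad\text{(D)}\quad\theta^\ve=\theta_D\ \text{ on }\Gamma .
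\]
All stress tensors are symmetric. The limit problem is
\begin{equation}\label{limit}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla\mathsf p-\mu\Delta u=\dv\tau,\qquad\dv u=0,\\
\partial_t\theta+u\cdot\nabla\theta=\mathcal N(\nabla u,\theta),\\
(u,\theta)|_{t=0}=(u_0,\theta_0),\qquad u|_\Gamma=0.
\end{cases}
\end{equation}

\subsection{Notation}

\begin{itemize}
\item $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$ are the norms of $L^q(\Omega)$ and $W^{m,q}(\Omega)$, and $[\cdot]_\alpha$ is the H\"older seminorm. We use $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv F)_i=\partial_jF_{ij}$.
\item $\rho=\operatorname{dist}(\cdot,\Gamma)$. In a fixed collar $\{\rho<2\rho_0\}$, the nearest point projection $\pi$ onto $\Gamma$ and the inward normal $n=\nabla\rho$ are smooth. We put $\Pi=\mathbb I-n\otimes n$, and we fix a smooth cut-off $\chi$, depending only on $\rho$, which equals $1$ near $\Gamma$ and vanishes for $\rho\ge\rho_0$.
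\item $\delta=\sqrt\ve$. We set $(\kappa,\iota)=(\delta,0)$ in case (N) and $(\kappa,\iota)=(1,1)$ in case (D).
\item For a function $\Phi(y,z)$ on $\Gamma\times[0,\infty)$ we write
\[
\Phi^\sharp(x)=\chi(x)\,\Phi\big(\pi(x),\rho(x)/\delta\big).
\]
A prime on $\nabla$, $\dv$ or $\Delta$ means that $z$ is frozen during the differentiation. Hence $\nabla\Phi^\sharp=\delta^{-1}(\partial_z\Phi)^\sharp\otimes n+\nabla'\Phi^\sharp$.
\item $a\lesssim b$ means $a\le Cb$. The constant may depend on $\Omega$, $T$, the data, the exponents and $\mu,\gamma,k$, but not on $\ve$ or on $t\in(0,T]$.
\end{itemize}

\subsection{Main results}

Our standing assumption is
\begin{equation}\label{data}
d<p<\infty,\qquad (u_0,\theta_0)\in W^{3,p}(\Omega),\qquad\dv u_0=0,\qquad u_0|_\Gamma=0 .
\end{equation}

\begin{proposition}\label{prop:limit}
Assume \eqref{data} and put $\sigma=1/(2p)$. There are $T^*\in(0,\infty]$ and a unique solution of \eqref{limit} on $[0,T^*)$ such that, for every $T<T^*$,
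\begin{equation}\label{reg}
\sup_{0<t\le T}\Big(\|u\|_{2,p}+\|\theta\|_{3,p}+t^{1-\sigma}\big(\|u\|_{4,p}+\|\partial_tu\|_{2,p}\big)\Big)<\infty .
\end{equation}
If $T^*<\infty$, then $\|u(t)\|_{1,\infty}$ is unbounded as $t\to T^*$.
\end{proposition}

The boundary layer profile $B=(B_\eta,B_\tau)(t,y,z)$ is defined by
\begin{equation}\label{profile}
\begin{cases}
\partial_tB-\partial_z^2B=\mathcal F(B):=\mathcal N(\nabla u|_\Gamma,B)+\mathcal M(\Lambda B,\theta|_\Gamma+\iota B),\qquad B|_{t=0}=0,\\
\partial_zB|_{z=0}=-\partial_n\theta\ \text{ in case (N)},\qquad B|_{z=0}=\theta_D-\theta\ \text{ in case (D)},
\end{cases}
\end{equation}
where
\[
\Lambda B=-\mu^{-1}(\Pi B_\tau n)\otimes n .
\]
By Lemma \ref{lem:profile}, $B$ exists on $[0,T^*)$ and decays exponentially in $z$. By a strong solution of \eqref{main} we mean one in $C([0,T];W^{1,p})\cap C((0,T];W^{2,p})\cap C^1((0,T];L^p)$.

\begin{theorem}\label{thm:N}
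Assume \eqref{data} and let $T<T^*$. There are $\ve_0,C>0$ such that, for $0<\ve\le\ve_0$, problem \eqref{main} with {\rm(N)} has a unique strong solution on $[0,T]$, and for $0<t\le T$,
\begin{align}
\|u^\ve-u\|_\infty&\le C\ve,\label{N1}\\
\|\theta^\ve-\theta-\sqrt\ve\,B^\sharp\|_\infty+\|\nabla u^\ve-\nabla u-\sqrt\ve\,(\Lambda B)^\sharp\|_\infty&\le C\ve,\label{N2}\\
\|\nabla\theta^\ve-\nabla\theta-(\partial_zB)^\sharp\otimes n\|_\infty&\le C\sqrt\ve.\label{N3}
\end{align}
In particular $\|\theta^\ve-\theta\|_\infty+\|\nabla u^\ve-\nabla u\|_\infty\le C\sqrt\ve$.
\end{theorem}

\begin{theorem}\label{thm:D}
Assume \eqref{data} and let $T<T^*$. Let $\theta_D\in C^2([0,\infty);W^{3,p}(\Omega))$ satisfy $\theta_D(0)=\theta_0$ on $\Gamma$. There are $\ve_0,C>0$ such that, for $0<\ve\le\ve_0$, problem \eqref{main} with {\rm(D)} has a unique strong solution on $[0,T]$, and for $0<t\le T$,
\begin{equation}\label{D1}
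\|u^\ve-u\|_\infty+\|\theta^\ve-\theta-B^\sharp\|_\infty+\|\nabla u^\ve-\nabla u-(\Lambda B)^\sharp\|_\infty\le C\sqrt\ve .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $0<t<T^*$ and $V=-\mu^{-1}\int_0^z\Pi B_\tau n\dd z'$. In both cases, at time $t$ and as $\ve\to0$,
\[
\frac{\|\theta^\ve-\theta\|_\infty}{\kappa}\to\sup|B|,\qquad
\frac{\|\nabla u^\ve-\nabla u\|_\infty}{\kappa}\to\sup|\Lambda B|,\qquad
\liminf\frac{\|u^\ve-u\|_\infty}{\kappa\sqrt\ve}\ge\sup|V| .
\]
In case {\rm(N)}, the lower limit of $\ve^{-1/2}$ times the left side of \eqref{N3} is at least $\sup|\nabla_\Gamma B(t,\cdot,0)|$. These four suprema are positive for small $t$ if $\partial_n\theta_0$ is not constant and $\Pi(\partial_n\tau_0)n\not\equiv0$ on $\Gamma$. In case {\rm(D)}, the first three are positive whenever $\Pi(\tau_D-\tau)(t)\,n\not\equiv0$ on $\Gamma$.
\end{corollary}

\begin{remark}
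For $\Omega=\mathbb R^2_+$ we have $H^s\subset W^{3,p}$ for any $s>3$ and a suitable $p>2$, and $B$ is the profile $(\eta^{B,1},\tau^{B,1})$ of \cite{WW}. Thus Theorem \ref{thm:N} gives all six estimates of the main theorem of \cite{WW}, on any interval on which the limit velocity is Lipschitz. Even $\partial_n\theta_0=0$ is not assumed.
\end{remark}

\begin{remark}
The restrictions on $T$ and $p$ are natural. If $u_0=0$ and $\tau_0=0$, then $\eta^\ve=e^{\ve t\Delta}\eta_0$ and $\eta=\eta_0$, so the convergence is not uniform on $[0,\infty)$. If $p<d$, let $\eta_0=|x-x_0|^s$ near an interior point, with $\max\{1,3-d/p\}<s<2$. This singularity is allowed in $W^{3,p}$, but by scaling the left side of \eqref{N3} is at least $c\,\ve^{(s-1)/2}$. We do not treat the endpoint $p=d$, nor Dirichlet data with $\theta_D(0)\ne\theta_0$ on $\Gamma$.
\end{remark}

\subsection*{Main ideas}

In \cite{WW}, the $L^\infty$ bounds come from $L^2$ estimates and Sobolev embeddings. These lose powers of $\ve$, which are recovered by a long expansion, and the higher order profiles require compatibility conditions. We use only the leading profile, and we estimate the remainder with no loss.

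The $L^\infty$ norm itself cannot be used, since $\tau\mapsto\nabla u$ behaves like a singular integral; compare \cite{EM}. In $C^\alpha$, a layer of width $\delta$ has norm $\delta^{-\alpha}$. We therefore work in an algebra $X\subset L^\infty$ in which both H\"older functions and layers have bounded norm. The Stokes problem is uniformly well posed in $X$ because the layer is thin: it fills only a fraction $\delta/r$ of a ball of radius $r$, so the contributions of the dyadic scales form a geometric series. The transport-diffusion equation is uniformly well posed in $X$ because the velocity vanishes on $\Gamma$. Finally, we allow integrable singularities at $t=0$ in place of compatibility conditions.

The leading correctors in case (N) are due to \cite{WW}. The dyadic argument in Lemma \ref{lem:steady} is adapted from the theory of singular integrals on Morrey spaces. The use of H\"older continuity in time in Lemma \ref{lem:duhamel} is a classical device for analytic semigroups \cite{Lun}.

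\medskip
Section \ref{sec:ineq} contains the uniform linear estimates. The approximate solution is built in Section \ref{sec:approx}, and the theorems are proved in Section \ref{sec:proof}. Appendix \ref{sec:app} proves Proposition \ref{prop:limit}.

\section{Some inequalities}\label{sec:ineq}

From now on $T<T^*$ is fixed and $\delta$ is small. We fix
\[
0<\alpha<\min\{\sigma,\,1-d/p\}.
\]
Since $p>2$, we have $\alpha<1/4$.

\subsection{Function spaces}

Put $\ell=\delta+\min\{\rho,1\}$ and $\ell(x,x')=\min\{\ell(x),\ell(x')\}$. Define
\[
\|f\|_Y=\sup_x\frac{\ell(x)^\alpha}{\delta^\alpha}|f(x)|+\sup_{x\ne x'}\frac{\ell(x,x')^{2\alpha}}{\delta^\alpha}\frac{|f(x)-f(x')|}{|x-x'|^\alpha},
\qquad
\|f\|_X=\inf_{f=f_1+f_2}\big(\|f_1\|_{C^\alpha}+\|f_2\|_Y\big).
\]
In the second supremum it suffices to take $|x-x'|\le c\,\ell(x)$ for a fixed $c>0$, since the first supremum controls the other pairs. The product of a function in $Y$ with one in $C^\alpha$ or $Y$ lies in $Y$. As $\delta\le\ell\le2$, we obtain
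\begin{equation}\label{X}
\begin{gathered}
\|fg\|_X\lesssim\|f\|_X\|g\|_X,\qquad\|f\|_\infty+\delta^\alpha[f]_\alpha\lesssim\|f\|_X\le\|f\|_{C^\alpha},\\
|f(x)-f(x')|\lesssim\|f\|_X\big(|x-x'|/\ell(x,x')\big)^\alpha .
\end{gathered}
\end{equation}
Closed balls of $X$ are closed under pointwise convergence, so Minkowski's inequality applies to pointwise integrals. We write $\mathbb X=X\cap L^p$.

On the boundary we use the algebras $Z^m=C^{m+\alpha}(\Gamma)\cap W^{m,p}(\Gamma)$. The trace maps $W^{m+1,p}(\Omega)$ into $Z^m$. For profiles we put
\[
|\Phi|_m=\sup_{z\ge0}e^z\|\Phi(z)\|_{Z^m},\qquad
|\Phi|_{m,\alpha}=|\Phi|_m+\sup_{0\le z<z'}e^z\frac{\|\Phi(z')-\Phi(z)\|_{Z^m}}{(z'-z)^\alpha}.
\]

\begin{lemma}\label{lem:layer}
For a function $\phi$ on the collar and an integer $i\ge0$,
\[
\|\phi\,(z^i\Phi)^\sharp\|_X\lesssim\big(\|\phi\|_\infty+\delta^\alpha[\phi]_\alpha\big)|\Phi|_{0,\alpha},\qquad
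\|\phi\,(z^i\Phi)^\sharp\|_p\lesssim\min\{\|\phi\|_\infty,\|\phi\|_p\}\,|\Phi|_0 .
\]
\end{lemma}

\begin{proof}
After normalization, $f=\phi(z^i\Phi)^\sharp$ satisfies $|f|\lesssim e^{-\rho/2\delta}$ and
\[
|f(x)-f(x')|\lesssim e^{-\min\{\rho(x),\rho(x')\}/2\delta}\big(|x-x'|/\delta\big)^\alpha .
\]
Since $\ell/\delta\le1+\rho/\delta$, this gives $\|f\|_Y\lesssim1$. The second bound follows by integration in normal coordinates.
\end{proof}

The same proof applies when $\chi$ is replaced by its derivatives. Thus $\nabla'\Phi^\sharp$ and $\Delta'\Phi^\sharp$ are controlled in $\mathbb X$ by $|\Phi|_{1,\alpha}$ and $|\Phi|_{2,\alpha}$. Since $\pi$ is constant along normals, $n\cdot\nabla'\Phi^\sharp$ is controlled by $|\Phi|_{0,\alpha}$. We also note that, if $f|_\Gamma=0$, then in the collar
\begin{equation}\label{hardy}
\frac f\rho=\int_0^1(\partial_nf)(\pi+s\rho n)\dd s,\qquad\|f/\rho\|_{L^p(\rho<2\rho_0)}\lesssim\|\nabla f\|_p .
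\end{equation}

\subsection{The Stokes system}

For $1<q<\infty$, let $J^q$ be the solenoidal subspace of $L^q$. The Helmholtz projection $\mathbb P$ is bounded on every $W^{m,q}$. Let $A=\mathbb P(1-\mu\Delta)$, with domain $W^{2,q}\cap W_0^{1,q}\cap J^q$. We use three standard facts.

\medskip\noindent
\textbf{(S1)} (\cite{FS,Giga,BM,GiSo,Galdi}.) The operator $1-A$ generates a bounded analytic semigroup on $J^q$, and $A$ has maximal $L^q$-regularity. Its adjoint is $A$ on $J^{q'}$. Moreover $D(A^{1/2})=W^{1,q}_0\cap J^q$ and $\|v\|_{m+2,q}\lesssim\|Av\|_{m,q}$. By duality, $\mathcal S=A^{-1}\mathbb P\dv$ is bounded from $L^q$ to $D(A^{1/2})$.

\medskip\noindent
\textbf{(S2)} (\cite[Chapter IV]{Galdi}.) For $F,g\in L^2$, the problem $-\mu\Delta v+\nabla\mathsf p=\dv F$, $\dv v=g-\bar g$, $v|_\Gamma=0$ has a unique solution with $\nabla v\in L^2$, and $\|\nabla v\|_2\lesssim\|(F,g)\|_2$. Here $\bar g$ is the mean of $g$ if $\Omega$ is bounded, and $\bar g=0$ otherwise.

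\medskip\noindent
\textbf{(S3)} (\cite{GM}.) Let $x\in\bar\Omega$, $r\le1$ and $\Omega_r=\Omega_r(x)=\Omega\cap\{|x'-x|<r\}$. Suppose that $v\in H^1(\Omega_r)$ vanishes on $\Gamma$ and solves $-\mu\Delta v+\nabla\mathsf p=\dv F+f$, $\dv v=g$ in $\Omega_r$. Then
\[
\|\nabla v\|_{L^\infty(\Omega_{r/2})}+r^\alpha[\nabla v]_{\alpha,\Omega_{r/2}}\lesssim r^{-d/2}\|\nabla v\|_{L^2(\Omega_r)}+\|(F,g,rf)\|_{L^\infty(\Omega_r)}+r^\alpha[(F,g)]_{\alpha,\Omega_r}.
\]

\begin{lemma}\label{lem:steady}
If $v\in W_0^{1,p}$ solves $v-\mu\Delta v+\nabla\mathsf p=\dv F+f$ and $\dv v=g$, then
\[
\|\nabla v\|_X\lesssim\|(F,g)\|_X+\|f\|_\infty+\|v\|_{1,p}.
\]
In particular, $\|\mathcal SF\|_\infty+\|\nabla\mathcal SF\|_X\lesssim\|F\|_{\mathbb X}$.
\end{lemma}

\begin{proof}
Normalize the right side to $1$, and split $(F,g)=D_1+D_2$ with $\|D_1\|_{C^\alpha}+\|D_2\|_Y\le2$. Let $(\zeta_i)$ be a uniformly smooth partition of unity with bounded overlap, subordinate to sets $\Omega_{1/4}(x_i)$. Let $\tilde\zeta_i$ be a cut-off which equals $1$ on $\Omega_{1/2}(x_i)$ and vanishes outside $\Omega_1(x_i)$. Let $v_i$ be the solution given by (S2) for the data $\tilde\zeta_iD_2$.

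On $\Omega_{1/2}(x_i)$, the field $v-v_i$ solves a Stokes system with data $D_1$, up to a bounded constant in the divergence, and with the bounded force $f-v$. By (S2) and (S3), $\|\zeta_i\nabla(v-v_i)\|_{C^\alpha}\lesssim1$. It remains to show that $\|\zeta_i\nabla v_i\|_Y\lesssim1$.

Fix $x\in\Omega_1(x_i)$ and put $r_j=2^{j-1}\ell(x)$. Take a smooth dyadic partition of unity $(\varphi_j)_{j\ge0}$, with $\varphi_0$ supported in $\{|x'-x|\le r_0\}$ and $\varphi_j$ in $\{r_j/4\le|x'-x|\le r_j\}$ for $j\ge1$. Then $v_i=\sum_jv_{ij}$, where $v_{ij}$ has the data $\varphi_j\tilde\zeta_iD_2$, and only the terms with $r_j\le8$ occur. Since $|D_2|\lesssim(\delta/\ell)^\alpha$ and $2\alpha<1$, integration in the normal variable gives
\[
\|\nabla v_{ij}\|_2\lesssim\|D_2\|_{L^2(\Omega_{r_j}(x))}\lesssim r_j^{d/2}(\delta/r_j)^\alpha .
\]
The mean subtracted from the divergence is also $O((\delta/r_j)^\alpha)$.

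Apply (S3) on $\Omega_{r_j/8}(x)$. For $j\ge1$ the data vanish there, apart from that mean. For $j=0$ their scaled H\"older norm is $O((\delta/r_0)^\alpha)$, by the definition of $Y$. Summing over $j$, we find on $\Omega_{r_0/16}(x)$ that
\[
\|\nabla v_i\|_{L^\infty}+r_0^\alpha[\nabla v_i]_\alpha\lesssim\sum_{j\ge0}(\delta/r_j)^\alpha\lesssim(\delta/\ell(x))^\alpha .
\]
This is the required bound in $Y$. The last assertion follows from (S1) and $W^{1,p}\subset L^\infty$.
\end{proof}

For $q\ge p$ put $\nu_q=\frac12(1+\alpha+d/q)<1$. By (S1) and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{semi}
\|A^ie^{-hA}v\|_{C^{1+\alpha}\cap W^{1,q}}\lesssim h^{-i-\nu_q}e^{-h/2}\|v\|_q,\qquad h>0,\quad i=0,\tfrac12,1 .
\end{equation}
The solution of $\partial_tv+Av=\mathbb P\dv F$, $v(0)=0$, is
\[
\mathcal DF(t)=\int_0^tAe^{-(t-s)A}\mathcal SF(s)\dd s .
\]

\begin{lemma}\label{lem:duhamel}
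On any interval $[0,T_1]\subset[0,T]$ we have $\|\mathcal DF\|_{L^p_tW^{1,p}}\lesssim\|F\|_{L^p_tL^p}$. If $F(0)=0$, then also
\begin{align}
\sup_t\|\mathcal DF-\mathcal SF\|_{C^{1+\alpha}\cap W^{1,p}}&\lesssim[\mathcal SF]_{C^\lambda_tL^p}&&\text{for }\nu_p<\lambda<1,\label{du1}\\
\sup_t\|\mathcal DF-\mathcal SF\|_{C^{1+\alpha}}&\lesssim[F]_{C^\lambda_tL^q}&&\text{for }q\ge p,\ \ \nu_q-\tfrac12<\lambda<1.\label{du2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is maximal regularity, applied to the force $A^{1/2}\mathcal SF$. For the others, extend $F$ by zero to $t<0$. Since $\int_0^\infty Ae^{-hA}\dd h$ is the identity,
\[
\mathcal DF(t)-\mathcal SF(t)=\int_0^\infty Ae^{-hA}\mathcal S\big(F(t-h)-F(t)\big)\dd h .
\]
For \eqref{du1}, use \eqref{semi} with $i=1$. For \eqref{du2}, use it with $i=\frac12$, together with the boundedness of $A^{1/2}\mathcal S$ on $L^q$.
\end{proof}

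\subsection{The transport-diffusion equation}

Let $w$ be divergence free, with $w|_\Gamma=0$ and $\sup_t\|w\|_{1,\infty}\le L$. Let $\mathcal T(t,s)$ be the solution operator of $\partial_t+w\cdot\nabla-\ve\Delta$ with the homogeneous Neumann or Dirichlet condition. It is a contraction on $L^p$ and on $L^\infty$.

\begin{lemma}\label{lem:transport}
For $0\le s<t'<t\le T$, with constants depending also on $L$,
\begin{align}
\delta\|\nabla\mathcal T(t,s)f\|_\infty&\lesssim(t-s)^{-1/2}\|f\|_\infty,\label{tr1}\\
\|\mathcal T(t,s)f\|_X&\lesssim(t-s)^{-\alpha/2}\|f\|_X,\label{tr2}\\
\|\mathcal T(t,s)f-\mathcal T(t',s)f\|_\infty&\lesssim(t-t')^\alpha(t'-s)^{-\alpha}\|f\|_X.\label{tr3}
\end{align}
On $\mathbb R^d$, the estimate \eqref{tr1} holds for any drift bounded in $W^{1,\infty}$, both in $L^\infty$ and in $L^p$.
\end{lemma}

\begin{proof}
Write $h(t)=\mathcal T(t,s)f$. Since $|w|\le L\rho$, the flow of $w$ changes $\rho$ by a factor of at most $e^{LT}$.

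\emph{Step 1. Local estimates.} Fix $(t,x)$ and put $\varsigma=\delta\sqrt{t-s}$. If $\rho(x)\ge2e^{LT}\varsigma$, let $\mathsf x(\cdot)$ be the trajectory of $w$ with $\mathsf x(t)=x$; it stays at distance at least $2\varsigma$ from $\Gamma$. Otherwise let $\mathsf x\equiv\pi(x)$, which is also a trajectory. The function
\[
\hat h(\hat t,\xi)=h\big(t_1,\mathsf x(t_1)+\varsigma\xi\big),\qquad t_1=s+(t-s)\hat t,\quad0<\hat t\le1,
\]
solves a heat equation with unit diffusivity and a drift of size $O(|\xi|)$. In the first case we consider it on $\{|\xi|<1\}$. In the second case we consider it on the intersection of $\{|\xi|<4e^{LT}\}$ with a fixed, uniformly smooth domain, on whose boundary it satisfies the homogeneous condition.

The local $W^{2,1}_q$ estimates with large $q$ \cite[Chapter VII]{Lie} bound $\nabla_\xi\hat h$ and the $C^{1/2}$ norm of $\hat h$ in time by the $L^p$ norm of $\hat h$. This holds for $\hat t\ge\frac12$ and $\xi$ in the ball of half the radius. We obtain \eqref{tr1} and, for $\frac12(s+t)\le t'<t$,
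\begin{equation}\label{time}
|h(t,x)-h(t',x')|\lesssim\Big(\frac{t-t'}{t-s}\Big)^{1/2}\|f\|_\infty,\qquad x'=x+\mathsf x(t')-\mathsf x(t).
\end{equation}
On $\mathbb R^d$ only the first case occurs. There we may also integrate the $p$-th power of the local gradient bound in $x$. Since the flow is bi-Lipschitz, this gives the $L^p$ estimate.

\emph{Step 2. Proof of \eqref{tr2}.} Let $f=f_1+f_2$ with $\|f_1\|_{C^\alpha}+\|f_2\|_Y\le1$. Extend $w$ by zero, and extend $f_1,f_2$ by even reflection in $\Gamma$ and a cut-off. The norms remain bounded, with $\rho=\operatorname{dist}(\cdot,\Gamma)$ on $\mathbb R^d$. The whole-space solution is $\tilde h(t,x)=\mathbb E f(\Psi(x))$. Here $\Psi$ is the backward stochastic flow with drift $-w$ and noise $\sqrt2\,\delta W$, and $W$ is a Brownian motion.

Put $W^*=\sup_{[0,T]}|W|$. By Gronwall's inequality, $|\Psi(x)-\Psi(x')|\lesssim|x-x'|$ pathwise, and $\Psi$ differs from the deterministic flow by $O(\delta W^*)$. Hence $\ell(x)\lesssim(1+W^*)\,\ell(\Psi(x))$, and therefore
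\[
\|f_1\circ\Psi\|_{C^\alpha}+\|f_2\circ\Psi\|_Y\lesssim(1+W^*)^{2\alpha}.
\]
Taking expectations gives $\|\tilde h(t)\|_X\lesssim1$.

The difference $h_1=h-\tilde h$ is a bounded solution in $\Omega$ with zero initial value. Let $\varrho$ be a function comparable to $\min\{\rho,1\}$, smooth with bounded derivatives. For large $K$, independent of $\delta$, the function $e^{Kt}\delta/(\delta+\varrho)$ is a supersolution, because $|w|\lesssim\varrho$. It is at least $1$ on $\Gamma$, so the maximum principle gives $|h_1|\lesssim\delta/\ell$. Step 1 gives $|\nabla h_1|\lesssim\delta^{-1}(t-s)^{-1/2}$. Interpolating,
\[
|h_1(t,x)-h_1(t,x')|\lesssim(t-s)^{-\alpha/2}\Big(\frac\delta{\ell(x,x')}\Big)^{1-\alpha}\Big(\frac{|x-x'|}\delta\Big)^\alpha .
\]
As $1-\alpha\ge2\alpha$, we get $\|h_1(t)\|_Y\lesssim(t-s)^{-\alpha/2}$.

\emph{Step 3. Proof of \eqref{tr3}.} The estimate is trivial if $t-t'\ge t'-s$. Otherwise \eqref{time} applies, and $|x-x'|\lesssim(t-t')\,\ell(x,x')$. By \eqref{X} and \eqref{tr2},
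\[
|h(t',x')-h(t',x)|\lesssim(t-t')^\alpha(t'-s)^{-\alpha/2}\|f\|_X .
\]
Adding this to \eqref{time} completes the proof.
\end{proof}

\section{Construction of an approximate solution}\label{sec:approx}

\subsection{Asymptotic analysis}

Suppose that $\theta^\ve\approx\theta+\kappa B^\sharp$. The leading tangential part of the momentum equation says that $\mu\partial_n(u^\ve-u)+\kappa\Pi B_\tau n$ is independent of $z$. This suggests $\nabla u^\ve\approx\nabla u+\kappa(\Lambda B)^\sharp$, and the stress equation then leads to \eqref{profile}.

The system \eqref{profile} is triangular. On $\Gamma$ we have $\nabla u=a\otimes n$, where $a=\partial_nu$ satisfies $a\cdot n=\dv u=0$. Write
\[
B_\tau=b_0\,n\otimes n+b_1\otimes n+n\otimes b_1+b_2,\qquad b_1=\Pi B_\tau n,\quad b_2=\Pi B_\tau\Pi,
\]
and put $\beta=b_0+kB_\eta$, $s_0=n\cdot\tau n+k\eta$ and $s_1=\Pi\tau n$. The equation in \eqref{profile} becomes
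\begin{equation}\label{tri}
\begin{cases}
(\partial_t-\partial_z^2)B_\eta=0,\qquad(\partial_t-\partial_z^2+\gamma)b_0=0,\\
(\partial_t-\partial_z^2+\gamma)b_1=\beta a-\mu^{-1}(s_0+\iota\beta)b_1,\\
(\partial_t-\partial_z^2+\gamma)b_2=\hat a\otimes b_1+b_1\otimes\hat a,\qquad\hat a=a-\mu^{-1}(s_1+\iota b_1).
\end{cases}
\end{equation}
Each equation is linear once the preceding ones have been solved.

\subsection{Regularity of outer and inner layer profiles}

Interpolation in \eqref{reg} gives
\begin{equation}\label{u3}
\|u\|_{C^{2+\alpha}}\lesssim\|u\|_{3,p}\lesssim t^{-(1-\sigma)/2}.
\end{equation}
In case (N), the datum $\partial_n\theta$ lies only in $Z^1$, whereas we shall need two tangential derivatives of the profile. We therefore regularize $\theta$. Let $\mathsf E$ be an extension operator from $\Omega$ to $\mathbb R^d$, bounded on all $W^{m,p}$. In case (N), let $\tth$ solve
\begin{equation}\label{tth}
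\partial_t\tth+\mathsf Eu\cdot\nabla\tth-\ve\Delta\tth=\mathsf E\mathcal N(\nabla u,\theta)\quad\text{in }\mathbb R^d,\qquad\tth(0)=\mathsf E\theta_0 .
\end{equation}
In case (D), put $\tth=\theta$. In both cases set $c=\tth-\theta$ in $\Omega$.

\begin{lemma}\label{lem:outer}
In case {\rm(N)},
\[
\|\tth\|_{3,p}\lesssim1,\qquad\delta\|\tth\|_{4,p}+\|\partial_t\tth\|_{2,p}\lesssim t^{-1/2},\qquad\|c\|_{1,p}\lesssim\delta^2,\qquad\|c\|_{2,p}\lesssim\delta .
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{tth} up to three times. The source and the commutators are bounded in $L^p$ by $Ct^{\sigma-1}(1+\|\tth\|_{3,p})$, so Gronwall's inequality gives the first bound. The whole-space $L^p$ version of \eqref{tr1}, applied to the differentiated equations, gives
\[
\delta\|\tth\|_{4,p}\lesssim t^{-1/2}+\int_0^t(t-s)^{-1/2}s^{\sigma-1}\dd s\lesssim t^{-1/2}.
\]
The bound for $\partial_t\tth$ now follows from \eqref{tth} and \eqref{u3}. In $\Omega$ we have $\partial_tc+u\cdot\nabla c=\ve\Delta\tth$ and $c(0)=0$, whence $\|c\|_{1,p}\lesssim\ve$. Interpolation with $\|c\|_{3,p}\lesssim1$ gives the last bound.
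\end{proof}

In case (N), let $\tB$ solve \eqref{profile} with $\partial_n\theta$ replaced by $\partial_n\tth$ in the boundary condition only. In case (D), put $\tB=B$.

\begin{lemma}\label{lem:profile}
The profiles $B$ and $\tB$ exist on $[0,T]$ and are unique among bounded solutions. For every $\lambda<1$,
\begin{gather}
|\tB|_{1,\alpha}+|\partial_z\tB|_0+\kappa|\tB|_2+t^{\alpha/2}\big(|\partial_z\tB|_{0,\alpha}+\kappa|\tB|_{2,\alpha}\big)\lesssim1,\label{B1}\\
\int_0^\infty\|\tB(t,\cdot,z)-\tB(t',\cdot,z)\|_{L^p(\Gamma)}\dd z\lesssim|t-t'|^\lambda,\label{B2}\\
|B|_1\lesssim1,\qquad|\tB-B|_0+|\partial_z(\tB-B)|_0\lesssim\delta.\label{B3}
\end{gather}
\end{lemma}

\begin{proof}
Let $H(t)$ be the Neumann or Dirichlet heat semigroup on $\{z>0\}$, and let $\mathcal E(t,z)=\operatorname{erfc}(z/2\sqrt t)$. The explicit kernels give, for $i=0,1,2$ and $t\le T$,
\begin{equation}\label{heat}
|\partial_z^iH(t)\Phi|_m+t^{\alpha/2}|\partial_z^iH(t)\Phi|_{m,\alpha}\lesssim t^{-i/2}|\Phi|_m .
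\end{equation}
The same bounds hold for $\mathcal E(t)g$, with $\|g\|_{Z^m}$ on the right. We solve
\begin{equation}\label{volt}
\tB(t)=B^0(t)+\int_0^tH(t-s)\mathcal F(\tB(s))\dd s,
\end{equation}
where $B^0$ solves the heat equation with the given boundary data and zero initial value.

\emph{The term $B^0$ in case {\rm(N)}.} Put $g=\partial_n\tth|_\Gamma$. By Lemma \ref{lem:outer}, $\|g\|_{Z^1}\lesssim1$ and $\delta\|g\|_{Z^2}+\|\partial_tg\|_{Z^0}\lesssim t^{-1/2}$. We have
\begin{gather*}
B^0=-\int_0^t\partial_z\mathcal E(t-s)g(s)\dd s,\\
-\partial_zB^0=\int_0^t(\partial_t\mathcal E)(t-s)g(s)\dd s=\mathcal E(t)g(0)+\int_0^t\mathcal E(t-s)\partial_sg\dd s .
\end{gather*}
These formulas and \eqref{heat} give \eqref{B1} for $B^0$. Since $\|\partial_z\mathcal E\|_{L^1_z}=1$ and $\|\partial_t\partial_z\mathcal E\|_{L^1_z}\lesssim t^{-1}$, they also give \eqref{B2}. Since $\partial_t\mathcal E\ge0$, we have in addition
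\begin{equation}\label{B0}
|B^0|_0+|\partial_zB^0|_0\lesssim\sup_t\|g\|_{Z^0}.
\end{equation}

\emph{The term $B^0$ in case {\rm(D)}.} Put $g=(\theta_D-\theta)|_\Gamma$. Then $g(0)=0$ and $\partial_tg=\partial_t\theta_D-\mathcal N(\nabla u,\theta)$, because $u|_\Gamma=0$. Hence $\|\partial_tg\|_{Z^0}\lesssim1$ and $\|\partial_tg\|_{Z^2}\lesssim t^{\sigma-1}$. Now $B^0=\int_0^t\mathcal E(t-s)\partial_sg\dd s$. The bounds \eqref{B1} and \eqref{B2} for $B^0$ follow from \eqref{heat}, $\alpha<\sigma$ and $\|\partial_t\mathcal E\|_{L^1_z}\lesssim t^{-1/2}$.

\emph{The full profile.} The coefficients $a,s_0,s_1$ are bounded in $Z^0$ and are $O(t^{\sigma-1})$ in $Z^2$. By \eqref{tri}, the equation \eqref{volt} is a sequence of linear Volterra equations with integrable coefficients. It is therefore uniquely solvable on $[0,T]$. Gronwall's inequality gives $\sup_t|\tB|_m\lesssim\sup_t|B^0|_m$ for $m=0,1,2$ in the linear case (N), and $\sup_t|\tB|_2\lesssim1$ in case (D). Consequently
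\[
|\mathcal F(\tB)|_0\lesssim1,\qquad|\mathcal F(\tB)|_1+\kappa|\mathcal F(\tB)|_2\lesssim t^{\sigma-1}.
\]
By \eqref{heat}, the integral in \eqref{volt} satisfies \eqref{B1}. It satisfies \eqref{B2} because $|\partial_tH(t)\Phi|_0\lesssim t^{-1}|\Phi|_0$.

In case (N), the same argument with $g=\partial_n\theta\in L^\infty_tZ^1$ constructs $B$ and gives $|B|_1\lesssim1$. The difference $\tB-B$ solves the same linear problem with $g=\partial_nc$, and $\|\partial_nc\|_{Z^0}\lesssim\delta$. So \eqref{B0}, \eqref{volt} and \eqref{heat} give \eqref{B3}.
\end{proof}

By the formulas for $B^0$ and maximal regularity for the heat equation, $\partial_t\tB$ and $\partial_z^2\tB$ belong to $L^p((t_0,T)\times\Gamma\times\mathbb R_+)$ for every $t_0>0$.

\subsection{An approximate solution}

Define
\[
\tilde V=-\frac1\mu\int_0^z\Pi\tB_\tau n\dd z',\qquad v^B=\kappa\delta\,\tilde V^\sharp,\qquad u^a=u+v^B,\qquad\theta^a=\tth+\kappa\tB^\sharp .
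\]
Then $v^B|_\Gamma=0$ and $v^B\cdot n=0$. The profile $\tilde V$ is the sum of its limit at $z=\infty$, which is bounded in $Z^1$, and a profile bounded in $|\cdot|_{1,\alpha}$. Since $\partial_z\tilde V\otimes n=\Lambda\tB$ is trace free, Lemma \ref{lem:layer} gives
\begin{equation}\label{vB}
\|v^B\|_{\mathbb X}+\|\nabla v^B-\kappa(\Lambda\tB)^\sharp\|_{\mathbb X}+\|\dv v^B\|_{\mathbb X}\lesssim\kappa\delta .
\end{equation}
In particular $\nabla u^a$, $\theta^a$ and $G^a:=\nabla u+\kappa(\Lambda\tB)^\sharp$ are bounded in $X$.

The errors are
\[
U=u^\ve-u^a,\qquad\Theta=\theta^\ve-\theta^a .
\]
They vanish at $t=0$, and $U|_\Gamma=0$. On $\Gamma$ we have $\partial_n\Theta=0$ in case (N) and $\Theta=0$ in case (D). Subtracting the equations, we find
\begin{equation}\label{eqTheta}
\partial_t\Theta+u^\ve\cdot\nabla\Theta-\ve\Delta\Theta=\mathfrak J_1+\mathfrak J_2+\mathfrak K,
\end{equation}
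where
\begin{align*}
\mathfrak J_1&=\mathcal N(G^a,\theta+\kappa\tB^\sharp)-\mathcal N(\nabla u,\theta)-\kappa\mathcal F(\tB)^\sharp,\\
\mathfrak J_2&=\iota\ve\Delta\theta-v^B\cdot\nabla\tth-\kappa u^a\cdot\nabla\tB^\sharp+\kappa\big(\ve\Delta\tB^\sharp-(\partial_z^2\tB)^\sharp\big),\\
\mathfrak K&=\mathcal N(\nabla u^\ve,\Theta+c)+\mathcal M(\nabla u^\ve-G^a,\theta+\kappa\tB^\sharp)-U\cdot\nabla\theta^a .
\end{align*}
The solenoidal field $v=u^\ve-u=v^B+U$ satisfies
\[
\partial_tv+Av=\mathbb P\dv(\kappa\tB^\sharp_\tau+c_\tau+\Theta_\tau)+\mathbb Pf,\qquad f=v-v\cdot\nabla u^\ve-u\cdot\nabla v .
\]
Hence
\begin{equation}\label{eqU}
U=\mathfrak F+\mathcal D\Theta_\tau+\int_0^te^{-(t-s)A}\mathbb Pf\dd s,
\end{equation}
where
\[
\mathfrak F=\kappa\mathcal D\tB_\tau^\sharp-v^B+\int_0^te^{-(t-s)A}\mathbb P\dv c_\tau\dd s .
\]

\section{Proof of Theorems \ref{thm:N} and \ref{thm:D}}\label{sec:proof}

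\subsection{Estimates for the source terms}

\begin{lemma}\label{lem:J}
For $0<t\le T$ we have $\|\mathfrak J_1\|_{\mathbb X}+\|\mathfrak J_2\|_{\mathbb X}\lesssim\kappa\delta\,t^{-1/2}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:layer}, \eqref{B1} and $\rho=\delta z$ throughout. By the definition of $\mathcal F$,
\[
\mathfrak J_1=\kappa\mathcal M\big(\nabla u-(\nabla u)\circ\pi,\tB^\sharp\big)+\kappa\mathcal M\big((\Lambda\tB)^\sharp,\theta-\theta\circ\pi\big)+\kappa(\kappa\chi-\iota)\,\mathcal M(\Lambda\tB,\tB)^\sharp .
\]
By \eqref{hardy} and \eqref{u3}, each of the two differences is $\rho$ times a function of size $O(t^{-1/2})$ in $C^\alpha$. The factor $\kappa\chi-\iota$ equals $\delta\chi$ in case (N), and is $\rho$ times a smooth function in case (D). This proves the bound for $\mathfrak J_1$.

The first two terms of $\mathfrak J_2$ are $O(\kappa\delta)$, by \eqref{vB} and the $W^{3,p}$ bounds for $\theta$ and $\tth$. Since $a\cdot n=0$, the function $u\cdot n$ vanishes to second order on $\Gamma$. So $(u\cdot n)/\rho^2$ and $u/\rho$ are $O(t^{-(1-\sigma)/2})$ in $C^\alpha$. Using also $v^B\cdot n=0$, we get
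\[
u^a\cdot\nabla\tB^\sharp=\delta\,\frac{u\cdot n}{\rho^2}(z^2\partial_z\tB)^\sharp+\delta\,\frac u\rho\cdot\nabla'(z\tB)^\sharp+v^B\cdot\nabla'\tB^\sharp .
\]
This is $O(\delta t^{-1/2})$ in $\mathbb X$, since $\alpha<\sigma$. Finally,
\[
\ve\Delta\tB^\sharp-(\partial_z^2\tB)^\sharp=\delta\big(2n\cdot\nabla'+\Delta\rho\big)(\partial_z\tB)^\sharp+\delta^2\Delta'\tB^\sharp
\]
is $O(\delta t^{-\alpha/2})$ in $\mathbb X$.
\end{proof}

\begin{lemma}\label{lem:F}
For $0\le t\le T$ we have $\|\mathfrak F\|_{1,p}+\|\nabla\mathfrak F\|_X\lesssim\kappa\delta$.
\end{lemma}

\begin{proof}
The term containing $c_\tau$ is bounded by \eqref{semi} and Lemma \ref{lem:outer}. We split the rest as $\kappa(\mathcal D-\mathcal S)\tB^\sharp_\tau+e$, where $e=\kappa\mathcal S\tB_\tau^\sharp-v^B$.

\emph{Step 1. The nonstationary part.} For a matrix-valued profile $\Phi$ and $\phi\in J^{p'}$, we have $\int\mathcal S\Phi^\sharp\cdot\phi=-\int\Phi^\sharp:\nabla A^{-1}\phi$. The trace inequality on the level sets of $\rho$ gives
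\[
\|\mathcal S\Phi^\sharp\|_p\lesssim\delta\int_0^\infty\|\Phi(z)\|_{L^p(\Gamma)}\dd z .
\]
Hence $[\mathcal S\tB_\tau^\sharp]_{C^\lambda_tL^p}\lesssim\delta$ by \eqref{B2}, and \eqref{du1} gives the desired bound for $\kappa(\mathcal D-\mathcal S)\tB^\sharp_\tau$.

\emph{Step 2. The stationary part.} We have
\[
e-\mu\Delta e+\nabla\mathsf p=\dv(\kappa\tB_\tau^\sharp+\mu\nabla v^B)-v^B,\qquad\dv e=-\dv v^B,\qquad e|_\Gamma=0 .
\]
Put $K=\tB_\tau+\mu\Lambda\tB-(n\cdot\tB_\tau n)\mathbb I$. By \eqref{vB}, the tensor under the divergence equals $\kappa K^\sharp$, up to a multiple of $\mathbb I$ and a term of size $O(\kappa\delta)$ in $\mathbb X$. The multiple of $\mathbb I$ goes into the pressure.

Since $Kn=0$, we have $\dv K^\sharp=\dv'K^\sharp$. Let $\psi=\dv'\big(-\int_z^\infty K\dd z'\big)^\sharp$. Then $\partial_n\psi=\delta^{-1}\dv'K^\sharp+n\cdot\nabla'\psi$, and so
\[
\dv K^\sharp=\delta\dv(\psi\otimes n)-\delta\big(\psi\Delta\rho+n\cdot\nabla'\psi\big).
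\]
Both $\psi$ and $n\cdot\nabla'\psi$ contain at most one tangential derivative of $\tB$, so they are bounded in $\mathbb X$. Thus
\[
e-\mu\Delta e+\nabla\mathsf p=\dv F_1+f_1,\qquad\|F_1\|_{\mathbb X}+\|f_1\|_{\mathbb X}+\|\dv e\|_{\mathbb X}\lesssim\kappa\delta .
\]

There is $e_1\in W_0^{1,p}$ with $\dv e_1=\dv v^B$ and $\|e_1\|_{1,p}\lesssim\|\dv v^B\|_p+\|v^B\|_p\lesssim\kappa\delta$. In a bounded domain it is given by the Bogovskii operator \cite[Chapter III]{Galdi}. In the half space, apply that operator to $\dv(\zeta_iv^B)$ on congruent cubes, for a partition of unity $(\zeta_i)$, and sum. The field $e+e_1$ is solenoidal, so
\[
e+e_1=\mathcal S(F_1+\mu\nabla(-e_1))+A^{-1}\mathbb P(f_1+e_1).
\]
By (S1), $\|e\|_{1,p}\lesssim\kappa\delta$. Lemma \ref{lem:steady} now gives $\|\nabla e\|_X\lesssim\kappa\delta$.
\end{proof}

\subsection{Wellposedness of the error system}

For fixed $\ve>0$, problem \eqref{main} is a semilinear parabolic system for $(u^\ve,\theta^\ve-\iota\theta_D)$. Its nonlinearity is Lipschitz on bounded sets from $W^{1,p}$ to $L^p$. By \cite[Section 3.3]{Henry}, it has a unique maximal strong solution on some interval $[0,T^\ve)$. If $\|u^\ve\|_{1,\infty}+\|\theta^\ve\|_\infty$ stays bounded, the nonlinearity grows at most linearly in the $W^{1,p}$ norm. In that case the solution can be continued, by the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry}.

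For $t\le T$ with $t<T^\ve$, put
\[
E(t)=\|\Theta(t)\|_X+\|U(t)\|_\infty+\|\nabla U(t)\|_X .
\]
This function is continuous and $E(0)=0$. Indeed, for fixed $\ve$ the norms of $X$ and $C^\alpha$ are equivalent. The functions $\Theta$, $\nabla u$ and $\nabla v^B$ are locally bounded in time in $W^{1,p}$ and continuous in $L^p$, hence continuous in $C^\alpha$. Also $u^\ve$ is continuous in $C^{1+\alpha}$, by Duhamel's formula, \eqref{semi} and $u_0\in D(A)$.

\begin{proposition}\label{prop:apriori}
Suppose that $T_1\le T$, $T_1<T^\ve$ and $E\le1$ on $[0,T_1]$. Then
\[
\sup_{0<t\le T_1}\big(E(t)+\delta\|\nabla\Theta(t)\|_\infty\big)\le C_*\kappa\delta,
\]
where $C_*$ is independent of $\ve$ and $T_1$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:apriori}}

By hypothesis, $u^\ve$ is bounded in $W^{1,\infty}$ and $\nabla u^\ve$ is bounded in $X$. So Lemma \ref{lem:transport} applies with $w=u^\ve$. The function $\Theta$ is continuous in $L^p$, and it is a strong solution of \eqref{eqTheta} for $t>0$. Therefore
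\begin{equation}\label{duh}
\Theta(t)=\int_0^t\mathcal T(t,s)\mathfrak R(s)\dd s,\qquad\mathfrak R=\mathfrak J_1+\mathfrak J_2+\mathfrak K .
\end{equation}

\emph{Step 1. The right-hand sides.} We have $\|c\|_{\mathbb X}\lesssim\kappa\delta$, and $\nabla u^\ve-G^a=\nabla U+O(\kappa\delta)$ in $\mathbb X$. Hence \eqref{X} controls all terms of $\mathfrak K$ except $\kappa U\cdot\nabla\tB^\sharp$. For this term we write
\[
U\cdot\nabla\tB^\sharp=\frac{U\cdot n}\rho\,(z\partial_z\tB)^\sharp+U\cdot\nabla'\tB^\sharp .
\]
By \eqref{hardy} and \eqref{X}, $\|U/\rho\|_\infty+\delta^\alpha[U/\rho]_\alpha\lesssim\|\nabla U\|_X$ in the collar. Lemmas \ref{lem:layer} and \ref{lem:J} and the bounds \eqref{B1} now give
\begin{equation}\label{R}
\|\mathfrak R\|_X\lesssim\kappa\delta\,t^{-1/2}+t^{-\alpha/2}E,\qquad
\|\mathfrak R\|_p\lesssim\kappa\delta\,t^{-1/2}+\|\Theta\|_p+\|U\|_{1,p}.
\end{equation}
Since $|u|\lesssim\rho$, the function $u\cdot\nabla v^B$ is $O(\kappa\delta)$ in $L^p\cap L^\infty$. Thus the force in \eqref{eqU} satisfies
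\begin{equation}\label{f}
\|f\|_q\lesssim\kappa\delta+\|U\|_{1,q},\qquad p\le q<\infty .
\end{equation}

\emph{Step 2. The $L^p$ estimate.} Put $I(t)=\int_0^t\|U\|_{1,p}^p\dd s$. By \eqref{duh}, \eqref{R} and Gronwall's inequality,
\[
\|\Theta(t)\|_p^p\lesssim(\kappa\delta)^p+I(t).
\]
The $W^{1,p}$ norm of the last term in \eqref{eqU} is at most $C\int_0^t(t-s)^{-1/2}\|f\|_p\dd s$. Since $p>2$, this is at most $C(\kappa\delta+I(t)^{1/p})$. Lemmas \ref{lem:duhamel} and \ref{lem:F} then give $I(t)\lesssim(\kappa\delta)^p+\int_0^tI\dd s$. Hence
\begin{equation}\label{Lp}
\sup_{[0,T_1]}\|\Theta\|_p+\|U\|_{L^p(0,T_1;W^{1,p})}\lesssim\kappa\delta .
\end{equation}

\emph{Step 3. The velocity in $X$.} Put $N=\kappa\delta+\sup_{[0,T_1]}E$, so that $\|\mathfrak R\|_X\lesssim Nt^{-1/2}$. By \eqref{duh} and \eqref{tr3}, for $t'<t$,
\[
\|\Theta(t)-\Theta(t')\|_\infty\lesssim N\int_{t'}^ts^{-1/2}\dd s+N(t-t')^\alpha\int_0^{t'}(t'-s)^{-\alpha}s^{-1/2}\dd s\lesssim N(t-t')^\alpha .
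\]
Fix $q>p$ so large that
\[
\lambda:=\alpha(1-p/q)>\nu_q-\tfrac12,\qquad\nu_qq'<1 .
\]
This is possible because $\nu_q\to\frac12(1+\alpha)$ as $q\to\infty$. Interpolating the last estimate and the definition of $N$ with \eqref{Lp}, we obtain
\[
[\Theta]_{C^\lambda_tL^q}+\|U\|_{L^q(0,T_1;W^{1,q})}\lesssim Q:=(\kappa\delta)^{p/q}N^{1-p/q}.
\]
Note that $\kappa\delta\le Q$. By \eqref{du2}, the function $(\mathcal D-\mathcal S)\Theta_\tau$ is $O(Q)$ in $C^{1+\alpha}$. So is the last term of \eqref{eqU}, by \eqref{semi}, \eqref{f} and H\"older's inequality in time. We bound $\mathcal S\Theta_\tau$ by Lemma \ref{lem:steady} and \eqref{Lp}, and $\mathfrak F$ by Lemma \ref{lem:F}. This gives
\begin{equation}\label{EQ}
E(t)\lesssim\|\Theta(t)\|_X+Q .
\end{equation}

\emph{Step 4. The stress in $X$.} By \eqref{duh}, \eqref{tr2}, \eqref{R} and \eqref{EQ},
\[
\|\Theta(t)\|_X\lesssim Q+\int_0^t(t-s)^{-\alpha/2}s^{-\alpha/2}\|\Theta(s)\|_X\dd s\lesssim Q+\Big(\int_0^t\|\Theta\|_X^2\dd s\Big)^{1/2}.
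\]
Gronwall's inequality gives $\|\Theta\|_X\lesssim Q$. Hence $N\lesssim Q=(\kappa\delta)^{p/q}N^{1-p/q}$, that is, $N\lesssim\kappa\delta$. Finally, by \eqref{tr1},
\[
\delta\|\nabla\Theta(t)\|_\infty\lesssim\kappa\delta\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s\lesssim\kappa\delta .
\]
This proves the proposition.\qed

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:N} and \ref{thm:D}]
Choose $\ve_0$ so small that $C_*\sqrt{\ve_0}\le\frac12$. By the continuity of $E$ and Proposition \ref{prop:apriori}, we have $E\le\frac12$ for all $t\le T$ with $t<T^\ve$. The continuation criterion gives $T^\ve>T$, so the proposition holds with $T_1=T$. Now
\begin{align*}
u^\ve-u&=U+v^B,\\
\theta^\ve-\theta-\kappa B^\sharp&=\Theta+c+\kappa(\tB-B)^\sharp,\\
\nabla u^\ve-\nabla u-\kappa(\Lambda B)^\sharp&=\nabla U+\big(\nabla v^B-\kappa(\Lambda\tB)^\sharp\big)+\kappa\big(\Lambda(\tB-B)\big)^\sharp .
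\end{align*}
Every term on the right is $O(\kappa\delta)$ in $L^\infty$, by Proposition \ref{prop:apriori}, Lemma \ref{lem:outer}, \eqref{B3} and \eqref{vB}. This proves \eqref{N1}, \eqref{N2} and \eqref{D1}. In case (N),
\[
\nabla\theta^\ve-\nabla\theta-(\partial_zB)^\sharp\otimes n=\nabla\Theta+\nabla c+\big(\partial_z(\tB-B)\big)^\sharp\otimes n+\delta\nabla'\tB^\sharp .
\]
Each term on the right is $O(\delta)$ in $L^\infty$, which proves \eqref{N3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The two limits follow from \eqref{N2} and \eqref{D1}, since $\|\Phi^\sharp\|_\infty\to\sup|\Phi|$ for any bounded continuous profile $\Phi$. Integrating the expansion of $\nabla u^\ve$ along a normal gives, for fixed $(y,z)$,
\[
(u^\ve-u)(t,y+\delta zn)=\kappa\delta\,V(t,y,z)+O(\kappa\delta^2z).
\]
This proves the third claim.

In case (N), the tangential part on $\Gamma$ of the tensor in \eqref{N3} is $\nabla_\Gamma(\theta^\ve-\theta)$. Moreover $\delta^{-1}(\theta^\ve-\theta)\to B(t,\cdot,0)$ uniformly on $\Gamma$. The fourth claim follows from the lower semicontinuity of the Lipschitz seminorm.

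If $\Pi(\partial_n\tau_0)n\not\equiv0$, then the boundary condition forces $b_1(t)\not\equiv0$ for small $t$. Hence $B$, $\Lambda B$ and $V$ are nonzero. By \eqref{volt}, $t^{-1/2}B(t,\cdot,0)$ converges uniformly to a positive multiple of $\partial_n\theta_0$ as $t\to0$. So $B(t,\cdot,0)$ is not constant if $\partial_n\theta_0$ is not. In case (D), $b_1|_{z=0}=\Pi(\tau_D-\tau)n$, which gives the last claim.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:limit}}\label{sec:app}

\noindent\textbf{Step 1. An integrable semigroup bound.} For $f\in W^{1,p}$, with no boundary condition, and $t$ in a bounded interval,
\begin{equation}\label{key}
\|e^{-tA}\mathbb Pf\|_{2,p}\lesssim t^{\sigma-1}\|f\|_{1,p}.
\end{equation}
To see this, let $g=\mathbb Pf\in W^{1,p}$, let $\phi\in J^{p'}$ have norm one, and put $\psi=e^{-tA}\phi$. Then
\[
\int_\Omega Ae^{-tA}g\cdot\phi=\int_\Omega(g\cdot\psi+\mu\nabla g:\nabla\psi)+\mu\int_\Gamma g\cdot\partial_n\psi .
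\]
We have $\|\psi\|_{1,p'}\lesssim t^{-1/2}$ and $\|\nabla\psi\|_{L^{p'}(\Gamma)}\lesssim\|\psi\|_{1,p'}^{1/p}\|\psi\|_{2,p'}^{1/p'}\lesssim t^{\sigma-1}$. This proves \eqref{key}.

\medskip\noindent
\textbf{Step 2. The linearized problem.} Given a solenoidal no-slip field $\bar u$ with $\bar u(0)=u_0$, solve successively
\[
\partial_t\theta+\bar u\cdot\nabla\theta=\mathcal N(\nabla\bar u,\theta),\qquad
\partial_tu+Au=\mathbb Pf,\quad f=\bar u+\dv(\tau-\bar u\otimes\bar u),
\]
with the initial data $(u_0,\theta_0)$. The first equation is solved along characteristics. The Moser product and commutator inequalities give, for $m\le3$,
\begin{gather}
\|\theta(t)\|_{m,p}\le\|\theta_0\|_{m,p}+C\int_0^t\big((1+\|\nabla\bar u\|_\infty)\|\theta\|_{m,p}+\|\theta\|_\infty\|\bar u\|_{m+1,p}\big)\dd s,\label{a1}\\
\|\partial_tf\|_{1,p}\lesssim(1+\|\bar u\|_{2,p})\big(\|\theta\|_{3,p}+\|\partial_t\bar u\|_{2,p}\big)+\|\theta\|_\infty\|\bar u\|_{3,p}.\label{a2}
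\end{gather}
The function $\partial_tu$ solves the Stokes equation with the force $\mathbb P\partial_tf$. Its initial value $u_1=\mathbb Pf(0)-Au_0$ lies in $W^{1,p}\cap J^p$ and does not depend on $\bar u$. By \eqref{key} and (S1),
\begin{equation}\label{a3}
\begin{aligned}
\|u(t)\|_{2,p}&\lesssim\|u_0\|_{2,p}+\int_0^t(t-s)^{\sigma-1}\|f\|_{1,p}\dd s,\\
\|\partial_tu(t)\|_{2,p}&\lesssim t^{\sigma-1}\|u_1\|_{1,p}+\int_0^t(t-s)^{\sigma-1}\|\partial_tf\|_{1,p}\dd s,\\
\|u(t)\|_{4,p}&\lesssim\|\partial_tu(t)\|_{2,p}+\|f(t)\|_{2,p}.
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Step 3. Local existence.} Let $\mathbb E_T=W^{1,p}(0,T;J^p)\cap L^p(0,T;D(A))$, with $T\le1$. Consider the set of $\bar u\in\mathbb E_T$ with $\bar u(0)=u_0$ and
\[
\|\bar u\|_{2,p}+t^{1-\sigma}\big(\|\bar u\|_{4,p}+\|\partial_t\bar u\|_{2,p}\big)\le M .
\]
This set is closed, and it contains $e^{-tA}u_0$ if $M$ is large. For small $T$, \eqref{a1} gives $\|\theta\|_{3,p}\le2\|\theta_0\|_{3,p}$. Then
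\[
\|f\|_{1,p}+t^{(1-\sigma)/2}\|f\|_{2,p}+t^{1-\sigma}\|\partial_tf\|_{1,p}\le C(M).
\]
By \eqref{a3}, the corresponding norm of $u$ is at most $C_0+C(M)T^\sigma$, where $C_0$ depends only on the norm of the data. So $\bar u\mapsto u$ preserves the set if $M$ is large and then $T$ is small.

For two fields in the set, the $W^{1,p}$ transport estimate and maximal regularity give
\[
\|\theta^1-\theta^2\|_{L^\infty_tW^{1,p}}+\|u^1-u^2\|_{\mathbb E_T}\le C(M)\,T^{1/2}\|\bar u^1-\bar u^2\|_{\mathbb E_T}.
\]
This proves local existence and uniqueness. The existence time depends only on $\|(u_0,\theta_0)\|_{3,p}$.

\medskip\noindent
\textbf{Step 4. Continuation.} Suppose that $T^*<\infty$ and that $\|u\|_{1,\infty}$ is bounded on $[0,T^*)$. Then $\|\theta\|_\infty$ is bounded, by integration along characteristics, and $\|f\|_p\lesssim\|u\|_p+\|\theta\|_{1,p}$. Maximal regularity and \eqref{a1} with $m=1$ give
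\[
\|u\|_{\mathbb E_t}^p\lesssim1+\int_0^t\|u\|_{\mathbb E_s}^p\dd s .
\]
Hence $\|u\|_p+\|\theta\|_{1,p}$ is bounded, and so is $\|\partial_t\tau\|_p$. Since $\|e^{-tA}\mathbb P\dv F\|_p\lesssim t^{-1/2}\|F\|_p$, we obtain
\[
\|\partial_tu(t)\|_p\lesssim1+\int_0^t(t-s)^{-1/2}\|\partial_tu\|_p\dd s .
\]
Thus $\|\partial_tu\|_p$ is bounded, and by (S1) so is $\|u\|_{2,p}$.

Now \eqref{a1}--\eqref{a3} are linear in $S(t)=\|\theta\|_{3,p}+\|u\|_{4,p}+\|\partial_tu\|_{2,p}$. The term $\|u\|_{3,p}$ arising from $\|f\|_{2,p}$ is absorbed by interpolation. We get
\[
S(t)\lesssim t^{\sigma-1}+\int_0^t(t-s)^{\sigma-1}S(s)\dd s .
\]
By the singular Gronwall inequality, $S$ is bounded near $T^*$. Step 3 then extends the solution beyond $T^*$, which is a contradiction.\qed

\end{document}
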